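\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{ex}[Thm]{Example}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bil}[2]{\langle #1,{#2}^{\vee}\rangle}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Associated cycles of highest weight modules]{Associated Cycles of Highest Weight Harish-Chandra Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple Lie group of Hermitian type and let $L(\lambda)$ be any simple highest weight Harish-Chandra module, unitary or not. We give a subtraction-free formula for its associated cycle in terms of $\lambda$. In the simply laced cases, including $E_6$ and $E_7$, the multiplicity is a sum over chains in the Bruhat order. For $SU(p,q)$, $Sp(2n,\R)$ and $SO^*(2n)$ it counts Gelfand--Tsetlin patterns with a prescribed connectivity. For $SU(p,q)$ the same model gives every weight multiplicity of $L(\lambda)$. We also prove a conjecture of Erickson and Hunziker on Bernstein degrees for the metaplectic group.
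\end{abstract}

\maketitle

\section{Introduction}

The Gelfand--Kirillov dimension of a Harish-Chandra module is the exponent of its growth, and the Bernstein degree is the normalized leading coefficient. Both are determined by the associated cycle \cite{Vo}. In this paper we compute that cycle for all simple highest weight Harish-Chandra modules.

We first fix notation. Let $(G,K)$ be an irreducible Hermitian symmetric pair of noncompact type and rank $r$, with complexified Lie algebra $\mf g=\mf p^-\oplus\mf k\oplus\mf p^+$. Choose a Cartan subalgebra $\mf h\subseteq\mf k$ and positive roots $\Phi^+=\Phi_c^+\cup\Phi_n^+$, where $\Phi_n^+$ is the set of roots of $\mf p^+$. Let $\rho$ be their half sum, and let $W$, $W_c$ be the Weyl groups of $\mf g$, $\mf k$. Throughout, $\lambda$ is dominant integral for $\Phi_c^+$; we allow all covers of $G$. We write $F(\lambda)$ for the simple $\mf k$-module of highest weight $\lambda$, $N(\lambda)$ for the generalized Verma module induced from it, and $L(\lambda)$ for the simple quotient. The $K_\C$-orbits in $\mf p^+$ have closures $\{0\}=\Ob_0\subset\dots\subset\Ob_r=\mf p^+$, and the associated cycle has the form
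\[
\mathrm{AC}(L(\lambda))=\mult(\lambda)\,[\Ob_{k(\lambda)}].
\]
The Gelfand--Kirillov dimension is $\dim\mc O_{k(\lambda)}$ and the Bernstein degree is $\mult(\lambda)\deg\Ob_{k(\lambda)}$.

For $SU(p,q)$ and integral $\lambda$, Bai and Xie \cite{BX} showed that $k(\lambda)$ is the number of white-black pairs that can be removed from a line of balls attached to $\lambda$. The integer $k(\lambda)$ was then found for all $G$ by Bai, Xiao and Xie \cite{BXX}, and in a uniform way by Bai, Hunziker, Xie and Zierau \cite{BHXZ}. The multiplicity can in principle be extracted from the Kazhdan--Lusztig character formula, as an alternating sum. The positive formulas that we know of concern unitary modules. Nishiyama, Ochiai and Taniguchi \cite{NOT} treated the theta lifts from $U(\kappa)$, $O(\kappa)$ and $Sp(\kappa)$ with $\kappa\le r$, and Yamashita \cite{Ya} described isotropy representations of singular unitary modules. Erickson and Hunziker \cite{EH} gave a tableau count for all $\kappa$, which they left partly conjectural for $O(\kappa)$, and they asked for an extension beyond dual pairs. Our results need neither unitarity nor a dual pair.

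If no noncompact root is integral for $\lambda$, then $N(\lambda)$ is simple and its cycle is $\dim F(\lambda)\,[\mf p^+]$. For simply laced $\mf g$ this leaves the integral weights. For such a weight put
\[
Y_\lambda=\{\alpha\in\Phi_n^+\mid\bil{\lambda+\rho}{\alpha}\le0\}.
\]
Choose $\beta_1,\beta_2,\dots$ for as long as possible, with $\beta_i$ maximal among the roots of $Y_\lambda$ orthogonal to $\beta_1,\dots,\beta_{i-1}$. Let $S(\lambda)$ be the resulting set. The same procedure applied to $\Phi_n^+$ gives Harish-Chandra's roots $\gamma_1,\dots,\gamma_r$, and we put $\Gamma_k=\{\gamma_1,\dots,\gamma_k\}$. For $v\in W$ and $d=|\Phi^+|-\ell(v)$, set
\[
V_v(\Lambda)=\frac1{d!}\sum\bil{\Lambda}{\alpha_1}\cdots\bil{\Lambda}{\alpha_d},
\]
summed over all sequences of positive roots with $\ell(vs_{\alpha_1}\cdots s_{\alpha_i})=\ell(v)+i$ for every $i$. These are the degree polynomials of \cite{PS}.

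\begin{Thm}[See \S\ref{sec:sl}]\label{thm:A}
Let $\mf g$ be simply laced and $\lambda$ integral. Write $\lambda+\rho=w\Lambda$ with $\Lambda$ dominant and $w\in W$ of maximal length. Then $k(\lambda)=|S(\lambda)|$ and
\[
\mult(\lambda)=\sum_v V_v(\Lambda),
\]
where $v$ runs over the shortest elements of $W$ satisfying $vw^{-1}S(\lambda)=\Gamma_{k(\lambda)}$.
\end{Thm}

For $SU(p,q)$ the roots in $S(\lambda)$ are exactly the pairs of balls removed in \cite{BX}. So the number of pairs gives the variety, and their positions give the multiplicity.

For the three dual pair series we obtain a counting formula. In \S\ref{sec:model} we attach a set of pairs of balls to $\lambda$, and another such set to each truncated Gelfand--Tsetlin pattern with top row $\lambda+\rho$. The last row of a pattern is a weight of a smaller Lie algebra $\mf g'$ of the same type. The pattern is \emph{admissible} if this row is strictly dominant and the two sets of pairs coincide.

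\begin{Thm}[See \S\ref{sec:model}]\label{thm:B}
Let $G$ be $SU(p,q)$, $Sp(2n,\R)$ or $SO^*(2n)$. Suppose that $L(\lambda)$ is infinite dimensional and that some noncompact root is integral for $\lambda$. Let $\delta$ be the Weyl dimension polynomial of $\mf g'$. Then
\[
\mult(\lambda)=\sum_{\text{admissible patterns}}\delta(\text{last row}).
\]
\end{Thm}

Each summand is the number of Gelfand--Tsetlin patterns of a finite dimensional $\mf g'$-module. When $k(\lambda)=r$, the formula counts a subset of the Gelfand--Tsetlin basis of $F(\lambda)$.

\begin{ex}
Let $G=SU(2,2)$ and $\lambda+\rho=(x_2,x_4\,|\,x_1,x_3)$ with integers $x_1>\dots>x_4$. Let $a,b,c$ be the consecutive differences of the $x_i$. In Theorem \ref{thm:A} we have $v=4132$ or $3241$, so
\[
\mult(\lambda)=\tfrac12\big(bc+(b+c)b\big)+\tfrac12\big(ba+(a+b)b\big)=(x_2-x_3)(x_1-x_4).
\]
For the non-unitary module with $\lambda+\rho=(4,1\,|\,5,2)$ this equals $8$. There are nine patterns, and the only inadmissible one has second row $(\frac32\,|\,\frac92)$.
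\end{ex}

The remaining family $SO(2,2n-1)$ is handled directly in Proposition \ref{pr:B}, so every Hermitian group is covered. For $SO(2,2n-2)$, $E_6$ and $E_7$ our formula is a sum of nonnegative rational numbers; we do not give a pattern model for these groups.

We end with two applications. Theorem \ref{thm:char} expresses every weight multiplicity of $L(\lambda)$, for $SU(p,q)$ and integral $\lambda$, as a number of patterns. Theorem \ref{thm:EH} proves the conjecture of \cite{EH}, by a short argument independent of the other results.

Several ideas are borrowed. Polynomiality of multiplicities goes back to Joseph \cite{Jo}. Their expression as integrals over fibres of the moment map is due to Chang \cite{Ch}, and was used for discrete series in \cite{BZ}. We evaluate the integrals by Brion's method \cite{Br}, using the orbit structure studied in \cite{BP,GMP}. The set $S(\lambda)$ is a version of Panyushev's canonical sets \cite{Pa}. The recolouring argument in \S\ref{sec:model} is the one behind Temperley--Lieb immanants \cite{RS} and double-dimer pairings \cite{KW}.

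\section{Preliminaries on associated cycles}

The module $L(\lambda)$ is finitely generated and graded over $S(\mf p^-)=\C[\mf p^+]$, and its degree filtration is good. Hence its support is $\Ob_{k(\lambda)}$, and $\mult(\lambda)$ is its length at the generic point. Put
\[
d_k=|\Phi^+|-\dim\mc O_k=|\Phi_c^+|+\operatorname{codim}_{\mf p^+}\mc O_k.
\]
Write $\ch L(\lambda)=\sum_\mu c_\mu\ch N(\mu)$. For a function $D$ defined at the weights $\mu+\rho$, set $D[L(\lambda)]=\sum_\mu c_\mu D(\mu+\rho)$. Then
\begin{equation}\label{eq:dual}
D(\mu+\rho)=\sum_\lambda\,[N(\mu):L(\lambda)]\,D[L(\lambda)].
\end{equation}

\begin{Lem}\label{lem:poly}
\begin{itemize}
\item[(i)] Let $D$ be a $W_c$-alternating polynomial on $\mf h^*$ of degree at most $d_k$. There is a constant $C$ such that $D[L(\lambda)]=C\mult(\lambda)$ whenever $k(\lambda)=k$.
\item[(ii)] For integral $\lambda$ write $\lambda+\rho=w\Lambda$, with $\Lambda$ dominant and $w$ of maximal length. For fixed $w$, the integer $k=k(\lambda)$ is constant, and $\mult(\lambda)$ is a homogeneous polynomial in $\Lambda$ of degree $d_k$.
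\end{itemize}
\end{Lem}

\begin{proof}
Consider the following function on $\mf h$:
\[
\Theta=\ch L(\lambda)\prod_{\alpha\in\Phi^+}(e^{\alpha/2}-e^{-\alpha/2})=\sum_\mu c_\mu\sum_{u\in W_c}(-1)^{\ell(u)}e^{u(\mu+\rho)}.
\]
The product $\ch L(\lambda)\prod_{\alpha\in\Phi_n^+}(1-e^{-\alpha})$ is the $K$-polynomial of the $\C[\mf p^+]$-module $L(\lambda)$. Its lowest Taylor term is $\mult(\lambda)$ times the multidegree of $\Ob_k$, which is nonzero of degree $\operatorname{codim}\mc O_k$ \cite[Ch.~8]{MS}. Hence
\begin{equation}\label{eq:taylor}
\Theta=\mult(\lambda)J_k+\text{higher terms},
\end{equation}
where $J_k\neq0$ is homogeneous of degree $d_k$ and depends only on $k$. Apply the differential operator $D(\partial)$ and evaluate at $0$. This gives $|W_c|\,D[L(\lambda)]=\mult(\lambda)\,(D(\partial)J_k)(0)$, which is (i).

In (ii), $\lambda$ lies in the upper closure of the chamber of $w\rho-\rho$. By the translation principle (see \cite[\S3.1]{BX}), the Gelfand--Kirillov dimension depends only on $w$, and $\Theta=\sum_{y\in W}a_{y,w}e^{y\Lambda}$ with $a_{y,w}$ independent of $\Lambda$. Now compare the terms of degree $d_k$ in \eqref{eq:taylor}.
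\end{proof}

\section{Associated cycles in the simply laced case}\label{sec:sl}

Keep the assumptions of Theorem \ref{thm:A}, and put $S=S(\lambda)$, $k=|S|$. Let $G_\C$ be the adjoint group, with opposite Borel subgroups $B$, $B^-$. Put $X=G_\C/B^-$ and $x_y=yB^-$ for $y\in W$. The Schubert variety $X^v=\overline{Bx_v}$ has codimension $\ell(v)$. For dominant integral $\Lambda$, let $\mc L_\Lambda$ be the line bundle on $X$ with sections $L(\Lambda)$. Chevalley's formula gives
\begin{equation}\label{eq:chev}
\int_{X^v}e^{c_1(\mc L_\Lambda)}=V_v(\Lambda).
\end{equation}

\subsection{Orthogonal roots}
Choose root vectors $e_\alpha$, and write $e_R=\sum_{\alpha\in R}e_\alpha$ for a set $R$ of orthogonal roots. Up to the action of the maximal torus, $e_R$ does not depend on this choice. We use three known facts.
\begin{itemize}
\item[(F1)] Any set of $k$ orthogonal roots in $\Phi_n^+$ is $W_c$-conjugate to $\Gamma_k$, and $e_{\Gamma_k}\in\mc O_k$ \cite{RRS}.
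\item[(F2)] For a root $\alpha\notin\pm\Gamma_k$, the sequence $(\bil{\alpha}{\gamma_i})_{i\le k}$ has at most two nonzero entries. They are $\pm1$, and the first one has the sign of $\alpha$ \cite{HC}.
\item[(F3)] If $R,R'$ are sets of orthogonal roots and $B^-e_R=B^-e_{R'}$, then $R=R'$ \cite[Prop.~2.8]{GMP}.
\end{itemize}

\begin{Lem}\label{lem:dense}
The orbit of $e_S$ under $B^-\cap K_\C$ is dense in $\mf n_\lambda=\bigoplus_{\alpha\in Y_\lambda}\mf g_\alpha$.
\end{Lem}

\begin{proof}
The group preserves $\mf n_\lambda$, since $Y_\lambda$ is a lower ideal of $\Phi_n^+$. The tangent space of the orbit contains $[\mf h,e_S]$, hence every $e_{\beta_i}$. Let $\alpha\in Y_\lambda\setminus S$, and take the least $i$ with $\bil{\alpha}{\beta_i}\ne0$. As $\mf p^+$ is abelian, no two of its roots pair negatively. So $\alpha-\beta_i$ is a compact root, and it is negative by the maximality of $\beta_i$. It pairs nonnegatively with $\beta_j$ for $j\ne i$. Therefore $[e_{\alpha-\beta_i},e_S]$ is a nonzero multiple of $e_\alpha$.
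\end{proof}

Let $R$ be $W$-conjugate to $\Gamma_k$ and let $\alpha$ be a root. The centralizer $\mf z(e_R)$ contains the following elements.
\begin{itemize}
\item[(a)] If $\bil{\alpha}{\gamma}\ge0$ for all $\gamma\in R$, then $e_\alpha\in\mf z(e_R)$.
\item[(b)] If $\bil{\alpha}{\gamma}=1$ and $\bil{\alpha}{\gamma'}=-1$ with $\gamma,\gamma'\in R$, then $\alpha'=\alpha-\gamma+\gamma'$ is a root different from $\pm\alpha$, and $e_\alpha+ce_{\alpha'}\in\mf z(e_R)$ for some $c$.
\end{itemize}
Indeed, in (b) both $[e_R,e_\alpha]$ and $[e_R,e_{\alpha'}]$ are nonzero multiples of $e_{\alpha+\gamma'}$, by (F2). Also by (F2), either one of $\pm\alpha$ satisfies (a), or both satisfy (b).

\subsection{Orbits of the centralizer}
Let $Z$ be the centralizer of $e_S$ in $G_\C$, and put $\Omega_y=Zx_y$.

\begin{Lem}\label{lem:orbits}
\begin{itemize}
\item[(i)] $\Omega_y$ is open in $X$ if and only if $y^{-1}S=\Gamma_k$.
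\item[(ii)] Let $s$ be a simple reflection and $\pi_s$ the corresponding $\mathbb P^1$-fibration of $X$. Then $\pi_s^{-1}\pi_s(\Omega_y)=\Omega_y\cup\Omega_{ys}$. If these two orbits differ, then their dimensions differ by one and $\pi_s$ is injective on the smaller one.
\end{itemize}
\end{Lem}

\begin{proof}
(i) The orbit $\Omega_y$ is open exactly when $B^-e_{y^{-1}S}$ is open in $G_\C e_S$. By (F1) and (F3) it suffices to show $\mf b^-+\mf z(e_{\Gamma_k})=\mf g$. By (F2), every positive root $\alpha$ satisfies either (a), or (b) with $\alpha'$ negative. So $e_\alpha$ lies in this sum.

(ii) Let $P$ be the stabilizer of the fibre of $\pi_s$ through $x_y$ and $x_{ys}$, and let $\pm\alpha$ be the roots of its Levi factor. After changing the sign of $\alpha$ if necessary, either $\alpha$ satisfies (a), or it satisfies (b) with $\alpha'$ a root of the unipotent radical of $P$. In both cases the image of $Z\cap P$ in the automorphism group of the fibre contains the root subgroup of $\alpha$. That subgroup fixes one of $x_y,x_{ys}$ and is transitive on the rest of the fibre. The assertions follow.
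\end{proof}

\begin{Prop}\label{pr:class}
The orbit $\Omega_w$ is irreducible, and $[\overline{\Omega}_w]=\sum_v[X^v]$, with $v$ as in Theorem \ref{thm:A}.
\end{Prop}

\begin{proof}
Let $c=\operatorname{codim}\Omega_w$. Take $v$ of length $c$ and a reduced expression $v^{-1}=s_1\cdots s_c$. Consider the variety $E$ of sequences $(z_0,\dots,z_c)$ with $z_0\in\Omega_w$ and $\pi_{s_i}(z_{i-1})=\pi_{s_i}(z_i)$. The fibre of the map $z_c\colon E\to X$ over a general point $gB^-$ is $\Omega_w\cap gB^-x_v$. By Kleiman transversality, the degree of this map is the coefficient of $[X^v]$ in $[\overline\Omega_w]$.

The map is dominant only if each of the $c$ steps raises the dimension of the image. By Lemma \ref{lem:orbits}(ii), this happens exactly when $\Omega_{wv^{-1}}$ is open, and then every step has degree one. By Lemma \ref{lem:orbits}(i), the coefficient is therefore $1$ if $vw^{-1}S=\Gamma_k$, and $0$ otherwise. No element of length less than $c$ satisfies this equation, again by Lemma \ref{lem:orbits}. Some element of length $c$ does, because the class is nonzero. Finally, $Z$ permutes the components of $\Omega_w$ transitively, so degree one forces irreducibility.
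\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Let $\mc M$ be the simple $\mc D_X$-module with global sections $L(w\rho-\rho)$. Its support is $X^w$. By Zierau's theorem \cite[Thm.~1.1]{Zi}, which rests on \cite{BF} in the classical cases, its characteristic cycle is the conormal variety $\mc C$ of $X^w$, with multiplicity one.

Our choice of $w$ gives $\Phi^+\cap(-w\Phi^+)=Y_\lambda$. Hence the conormal space at $x_w$ is $\mf n_\lambda$, and $B^-\cap K_\C$ fixes $x_w$. The variety $X^w$ is stable under $Q=K_\C\exp\mf p^+$. By Lemma \ref{lem:dense}, the $Q$-orbit of $(x_w,e_S)$ is dense in $\mc C$. So the moment map $T^*X\to\mf g$ sends $\mc C$ onto $\Ob_k$, and $k(\lambda)=k$.

Over $\mc O_k$ the variety $\mc C$ is a $Q$-homogeneous bundle. Its fibre at $e_S$ is reduced of dimension $d_k$, and is the closure of $(Q\cap Z)x_w$. The orbit $\Omega_w$ contains $(Q\cap Z)x_w$ and lies in the Springer fibre of $e_S$, whose dimension is $|\Phi^+|-\frac12\dim G_\C e_S=d_k$. As $\Omega_w$ is irreducible, the fibre of $\mc C$ is $\overline\Omega_w$.

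Choose a good filtration of $\mc M$ and a regular dominant integral weight $\nu$. The module $\mc M\otimes\mc L_{j\nu}$ has global sections $L(w(j\nu+\rho)-\rho)$. Since $\mc L_\nu$ is ample relative to the moment map, the sheaf $\operatorname{gr}\mc M\otimes\mc L_{j\nu}$ on $T^*X$ has no higher cohomology for large $j$. Its space of sections is then the associated graded module of $L(w(j\nu+\rho)-\rho)$ for a good filtration. By asymptotic Riemann--Roch, the length of this module at the generic point of $\mc O_k$ is
\[
j^{d_k}\int_{\overline\Omega_w}e^{c_1(\mc L_\nu)}+O(j^{d_k-1}).
\]
The multiplicity is a homogeneous polynomial of degree $d_k$, by Lemma \ref{lem:poly}(ii). So this polynomial is $\Lambda\mapsto\int_{\overline\Omega_w}e^{c_1(\mc L_\Lambda)}$. The theorem now follows from Proposition \ref{pr:class} and \eqref{eq:chev}. \qed

\section{A combinatorial model}\label{sec:model}

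We refer to $SU(p,q)$ with $p+q=n$, to $Sp(2n,\R)$ and to $SO^*(2n)$ as types A, C and D. The \emph{row} of $\lambda$ is $\lambda+\rho=(\lambda_1,\dots,\lambda_n)$ in standard coordinates. In type A it consists of two strictly decreasing sequences, of lengths $p$ and $q$. In types C and D it is one strictly decreasing sequence. Under the hypothesis of Theorem \ref{thm:B} we may assume that the $\lambda_i$ all lie in $\Z$ or all lie in $\frac12+\Z$.

\subsection{Balls and pairs}
We draw a row as a line of balls, with positions decreasing from left to right. In type A, each entry gives a ball at position $\lambda_i$, black for the first sequence and white for the second. In types C and D, it gives a ball at position $|\lambda_i|$, which is black, white or grey according as $\lambda_i$ is positive, negative or zero. Position $0$ is then called the \emph{wall}. In type C with integer entries, the line of $\lambda$ receives one extra grey ball at the wall. Let $n^+\in\{n,n+1\}$ be the total number of balls. Two balls of a row at the same position are \emph{twins}, and the other balls are \emph{single}.

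\begin{Def}
The \emph{pairs of $\lambda$} are formed in three stages. First remove all twins, as pairs. Next, for as long as possible, remove a pair of adjacent balls of which the left is white and the right is black. Finally, in types C and D, pair the remaining non-black balls consecutively, starting from the wall. Let $m$ be the number of pairs.
\end{Def}

To \emph{switch} a ball is to exchange black and white; grey stays grey. The next lemma restates known results in this language.

\begin{Lem}\label{lem:known}
\begin{itemize}
\item[(i)] In types A and D we have $k(\lambda)=m$. In type C we have $k(\lambda)=\min\{2m,n\}$ for integer entries, and $k(\lambda)=\min\{2m+1,n\}$ otherwise.
\item[(ii)] The number $f_\lambda(\mu)=[N(\mu):L(\lambda)]$ is $1$ if the line of $\mu$ arises from that of $\lambda$ by switching both balls in some of the pairs of $\lambda$. Otherwise it is $0$.
\end{itemize}
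\end{Lem}

\begin{proof}
Pull twins apart, with the white ball going left, and in type C replace a zero entry by a white ball nearest to the wall. After respacing the positions, this gives a regular weight whose chamber contains $\lambda$ in its upper closure. The pairs do not change. By translation we may thus assume that $\lambda$ is regular.

(i) In types A and D, a pair with indices $i<j$ gives the root $\epsilon_i-\epsilon_j$ or $\epsilon_i+\epsilon_j$ respectively. When the pair is formed, this root is maximal among the roots of $Y_\lambda$ that involve only the remaining balls. At the end no such root is left. So the pairs form $S(\lambda)$, and Theorem \ref{thm:A} applies. By \cite[Thm.~1.2(a)]{BHXZ}, $m$ is then the width of the poset $Y_\lambda$.

In type C let $Y_\lambda$ consist of the noncompact positive roots with $\bil{\lambda+\rho}{\alpha}\in\Z_{\le0}$. It is isomorphic to the poset of the type D weight with the same balls. The isomorphism is the identity for half-integers, and $\epsilon_i+\epsilon_j\mapsto\epsilon_i+\epsilon_{j+1}$ ($i\le j$) for integers. So its width is $m$, and the two formulas are \cite[Thm.~1.2(b),(c)]{BHXZ}.

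(ii) In types A and D this is the multiplicity formula of Enright and Shelton \cite{EnS}, in the diagrammatic form of \cite{BS} and \cite{LS,EhS}; our pairs are their cups. In type C with integer entries, the Kazhdan--Lusztig polynomials are those of $(B_n,A_{n-1})$, which are those of $(D_{n+1},A_n)$; see \cite{EhS}. The extra ball realizes this identification. For half-integers the integral root system is $D_n$, and we use \cite[Thm.~11]{So}.
\end{proof}

\subsection{Patterns and strands}
Put $k=k(\lambda)\ge1$. For decreasing sequences write $t\succ s$ if
\[
t_1>s_1>t_2>\dots>s_{a-1}>t_a\quad\text{and}\quad s_i\in t_i+\tfrac12+\Z.
\]
In type A we impose this on the two sequences of a row separately. A \emph{pattern} is a chain of rows $t^0\succ t^1\succ\dots\succ t^h$, where $h=k$ in types A and C, and $h=2k$ in type D. The last row is a weight of
\[
\mf g'=\mf{gl}(n-2k),\qquad\mf{sp}(2n-2k),\qquad\mf{so}(2n-4k)
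\]
respectively. Let $\delta(t)=\prod_{\alpha>0}\bil{t}{\alpha}/\bil{\rho'}{\alpha}$ be the Weyl dimension polynomial of $\mf g'$, with $\delta=1$ if $\mf g'$ has no roots.

We only need to draw patterns with $\delta(t^h)\neq0$. Draw their rows as lines of balls, one below another; only the top row can have an extra ball. The \emph{anchors} are the balls of the last row, except that in type D the ball nearest to the wall is omitted. By Lemma \ref{lem:known}(i), the number of anchors is
\begin{equation}\label{eq:l}
l=n-2m\ \text{ in type A},\qquad l=\max\{n^+-2m-1,0\}\ \text{ in types C and D}.
\end{equation}

For each two consecutive rows, list their single non-grey balls together from left to right. Join the first to the second, the third to the fourth, and so on, by \emph{segments} drawn between the two rows. If one ball is left over, join it to the wall; this never happens in type A. The segments combine into disjoint curves, called \emph{strands}. A strand with both ends in the top row is an \emph{arc}. A single ball of the top row is \emph{anchored} if its strand ends at an anchor. It is \emph{free} if it is neither anchored nor on an arc. In particular a single grey ball of the top row is free.

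\begin{Def}
The \emph{pairs of a pattern} are the twins of its top row, the two ends of each arc, and the pairs obtained by grouping the free balls consecutively, starting from the wall. A pattern with top row $\lambda+\rho$ is \emph{admissible} if its last row is strictly dominant for $\mf g'$ and its pairs are the pairs of $\lambda$.
\end{Def}

\begin{ex}
Let $G=SO^*(8)$ and $\lambda+\rho=(3,2,0,-1)$. The only pair of $\lambda$ occupies positions $1$ and $0$, so $k=1$. The only admissible pattern is $(3,2,0,-1)\succ(\frac52,\frac32,-\frac12)\succ(2,1)$; the others have an arc joining positions $2$ and $1$. Hence $\mult(\lambda)=\delta(2,1)=3$.
\end{ex}

The \emph{frame} of a pattern is its picture with the colours black and white forgotten. The strands and the pairs of a pattern depend only on the frame.

\begin{Lem}\label{lem:colour}
Colour a frame, giving opposite colours to non-grey twins. The result is a pattern (in type A, possibly for other values of $p,q$) if and only if balls joined by a segment have opposite colours when they lie in the same row, and equal colours otherwise.
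\end{Lem}

\begin{proof}
Scan two consecutive rows from left to right, stopping before the wall. For each of the two colours, record its \emph{excess}: the number of upper balls seen, minus the number of lower balls seen. The rows interlace if and only if both excesses stay in $\{0,1\}$. This is clearly necessary. It is sufficient because the final total excess is fixed by the frame. It is $2$ in type A. In types C and D it is $0$ if the upper row has a zero entry, $2$ if the lower row has one, and $1$ otherwise. In each of these cases the positive and negative parts fit together into an alternating sequence.

The total excess depends only on the frame, and it equals $1$ exactly along the segments. Elsewhere it is $0$ or $2$, which determines both excesses. So the condition is that the two ends of each segment agree on the colour having excess $1$ along it. An upper ball requires its own colour and a lower ball requires the opposite one. This is the stated rule.
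\end{proof}

Thus every strand has two colourings, and they can be chosen independently. A strand reverses its vertical direction exactly where the colour changes. So the ends of an arc have opposite colours, and an anchored ball has the colour of its anchor.

\subsection{Proof of Theorem \ref{thm:B}}
For any row $t$, put $D(t)=\sum\delta(t^h)$, summed over all patterns with $t^0=t$. We evaluate $D[L(\lambda)]$ in two ways.

\smallskip
\emph{Step 1: $D[L(\lambda)]$ is proportional to $\mult(\lambda)$.}
Let $g_1,\dots,g_{a-1}$ be polynomials in one variable. Choose polynomials $P_j$ with $P_j(x+\frac12)-P_j(x-\frac12)=g_j(x)$, and put $P_a=1$. Then
\[
\sum_{s\prec t}\det\big(g_j(s_i)\big)=\det\big(P_j(t_i)-P_j(t_{i+1})\big)_{i,j<a}=\det\big(P_j(t_i)\big)_{i,j\le a}.
\]
So summation over $s\prec t$ takes alternating polynomials to alternating polynomials, and raises the degree by at most $a-1$. Hence $D$ is a $W_c$-alternating polynomial, which in type A is invariant under common shifts. With primes referring to $\mf g'$, its degree is at most
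\[
|\Phi'^+|+|\Phi_c^+|-|\Phi_c'^+|=|\Phi_c^+|+|\Phi_n'^+|.
\]
Now $|\Phi_n'^+|$ is $(p-k)(q-k)$, $\binom{n-k+1}2$ or $\binom{n-2k}2$, which is $\operatorname{codim}\mc O_k$. By Lemma \ref{lem:poly}(i), $D[L(\lambda)]=C\mult(\lambda)$, where $C$ depends only on $G$ and $k$.

\smallskip
\emph{Step 2: cancellation.}
Restrict $D$ to the weights $\mu$ whose balls have the same positions as those of $\lambda$. Grouping patterns by their frame $U$, we get $D=\sum_UD_U$. The number $\delta_U=|\delta(t^h)|$ depends only on $U$.

Order the ends of strands that are not in the top row as follows: first those on the wall from top to bottom, then those in the last row from right to left. The anchors come last. Give the $i$-th anchor the sign $(-1)^i$, and the other ends the sign $+1$. Counting the positive roots that pair negatively with $t^h$ shows that the sign of $\delta(t^h)$ is the product of the signs of the white anchors, up to a fixed factor in type A.

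Suppose that some anchor is not joined to the top row. Among the strands that end at an anchor and avoid the top row, take the one whose later end comes first. By planarity, the ends lying between its two ends are joined among themselves. By our choice, none of them is an anchor. So either the later end is the first anchor, or the two ends are consecutive anchors. In both cases their signs differ. Switching all balls on this strand therefore changes the sign of $\delta(t^h)$, and $D_U=0$. By \eqref{eq:l} such a frame has more than $m$ pairs, so it carries no admissible pattern either.

\smallskip
\emph{Step 3: the remaining frames.}
Now let all anchors be joined to the top row. By \eqref{eq:l}, $U$ has exactly $m$ pairs. By planarity, no free or anchored ball lies between the ends of an arc, and the free balls lie to the right of the anchored ones. Let $R$ be the set of top balls that belong to no pair of $U$. In type A it consists of the $l$ anchored balls. In types C and D it is either empty, or consists of the anchored balls and the leftmost free ball.

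Regard a colouring of $R$ as a weight of a smaller algebra: of $\mf{gl}(l)$, with $p-m$ black balls, in type A, and of $\mf{so}(2|R|)$ otherwise. Let $\sgn$ be the sign of the Weyl dimension polynomial of that algebra. Let $c$ be the number of strands avoiding the top row. By Lemma \ref{lem:colour} and the sign rule of Step 2,
\[
D_U(\mu+\rho)=
\begin{cases}
2^c\delta_U\sgn(\mu|_R)&\text{if each arc has ends of opposite colours in }\mu,\\
0&\text{otherwise.}
\end{cases}
\]

Let $\mc B_U$ be the set of weights $\nu$ in which every arc is coloured white-black and every pair of free balls has a white left ball. We claim that the pairs of such a $\nu$ are the pairs of $U$ together with the pairs of $\nu|_R$. Indeed, we can first remove the twins, the arcs, and the white-black pairs of free balls. What remains is $R$, followed by an even number of non-black balls next to the wall. These are paired with each other, as they are in $U$.

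By Lemma \ref{lem:known}(ii), $f_\nu$ is therefore the product of $f_{\nu|_R}$ and one factor for each pair of $U$. An arc contributes the condition that its ends have opposite colours. For a pair of free balls, the factors summed over the possible colours of the right ball give the constant $1$. Expanding $\sgn$ by \eqref{eq:dual} for the smaller algebra, we obtain
\[
D_U=2^c\delta_U\sum_{\nu\in\mc B_U}\sgn[L(\nu|_R)]\,f_\nu .
\]
The $f_\nu$ are linearly independent, so by \eqref{eq:dual} the coefficient of $f_\lambda$ is $D_U[L(\lambda)]$.

If $\lambda\notin\mc B_U$, this coefficient is zero. In that case $U$ carries no admissible pattern, because every non-twin pair of $\lambda$ has a white left ball.

If $\lambda\in\mc B_U$, then $\lambda|_R$ has no pairs, because $\lambda$ and $U$ both have $m$ pairs. So the row $\lambda|_R$ is strictly dominant, and the $2^c$ patterns with frame $U$ and top row $\lambda+\rho$ are all admissible. By Weyl's character formula, $\sgn[L(\lambda|_R)]$ is the index of the compact Weyl group in the Weyl group of the smaller algebra. This index is $\omega=\binom{l}{p-k}$ in type A and $\omega=2^l$ otherwise, and it depends only on $G$ and $k$. Summing over $U$ gives
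\begin{equation}\label{eq:prop}
C\mult(\lambda)=\omega\sum_{\text{admissible}}\delta(t^h).
\end{equation}

\smallskip
\emph{Step 4: normalization.}
Take for $\lambda$ the weight
\[
(-k,\dots,-k\,|\,0,\dots,0),\qquad(-\tfrac k2,\dots,-\tfrac k2),\qquad(-k,\dots,-k)
\]
in types A, C, D respectively. Then $L(\lambda)$ is the theta lift of the trivial representation of $U(k)$, $O(k)$ or $Sp(k)$, and its cycle is $[\Ob_k]$ by \cite{NOT}. The sequences in $\lambda+\rho$ have consecutive entries, so there is only one pattern. Its last row is $\rho'$, up to a common shift in type A. Its frame thus has $D_U(\lambda+\rho)=1$, and by Steps 2 and 3 it has exactly $m$ pairs. All pairs of $\lambda$ are twins, except in type D with $n=2k$, where the last pair consists of the only two single balls. So the pattern is admissible, and \eqref{eq:prop} gives $C=\omega$. \qed

\section{Associated cycles for $SO(2,2n-1)$}

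Write $\lambda+\rho=(t\,|\,s_1,\dots,s_{n-1})$ with $s_1>\dots>s_{n-1}>0$, and put $s_n=0$. The restriction of $F(\lambda)$ to $\mf{so}(2n-2)$ is the multiplicity-free sum of the modules $E_y$ whose $\rho$-shifted highest weights satisfy
\[
s_1>y_1>s_2>\dots>s_{n-1}>|y_{n-1}|,\qquad y_i\in s_i+\tfrac12+\Z.
\]

\begin{Prop}\label{pr:B}
\begin{itemize}
\item[(i)] Let $t-s_1\notin\Z$. If $2t\in\Z_{>0}$, then $k(\lambda)=1$ and $\mult(\lambda)=t\dim F(\lambda)$. Otherwise $N(\lambda)$ is simple.
\item[(ii)] Let $t-s_1\in\Z$. If $t>s_1$, then $L(\lambda)$ is finite dimensional. Otherwise $k(\lambda)=2$ and $\mult(\lambda)=\sum\dim E_y$, summed over those $y$ such that $t(|t|-|y_j|)>0$ whenever $s_j>|t|>s_{j+1}$.
\end{itemize}
\end{Prop}

\begin{proof}
(i) The only positive noncompact root that can be integral is the short one, and it is orthogonal to $\Phi_c$. So $N(\lambda)$ is simple unless $2t\in\Z_{>0}$. In that case $\ch L(\lambda)=\ch N(\lambda)-\ch N(\lambda-2t\epsilon_1)$, and the Hilbert series is $\dim F(\lambda)(1-z^{2t})/(1-z)^{2n-1}$. Since $\Ob_1$ is a quadric hypersurface, the claim follows.

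(ii) Let the infinitesimal character be regular, with coordinates $x_1>\dots>x_n>0$. Index the modules by $t=x_1,\dots,x_n,-x_n,\dots,-x_1$, in this order. The Kazhdan--Lusztig polynomials are those of $\mathbb P^{2n-1}$ (see \cite{EhS}). So $N_t$ has as composition factors $L_t$ and the next simple module in the list, if there is one.

Put $I_j=(x_{j+1},x_j)$ for $j<n$, and $I_n=[0,x_n)$. Let $g_j>0$ be the total dimension of those $E_y$ for which the $|y_i|$ lie one in each interval other than $I_j$, and put $g_0=0$. The branching rule gives $\dim F_{\pm x_i}=g_{i-1}+g_i$. The rank over $\C[\mf p^+]$ is additive, and $L_{x_1}$ has rank $0$. By induction along the list, $L_{x_i}$ has rank $g_{i-1}$ and $L_{-x_i}$ has rank $g_i$. This is the stated formula.

If $\lambda$ is singular, translation kills the second composition factor, so $N(\lambda)$ is simple. In that case the condition on $y$ is empty, as required.
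\end{proof}

\section{Applications}

\subsection{Characters of highest weight $SU(p,q)$-modules}
Let $\lambda$ be integral. A \emph{full pattern} is a chain of rows $t^0,\dots,t^n$ of the following kind. In each of the first $q$ steps, the white sequence $b$ is replaced by some $b'\prec b$, and the black sequence $a$ is replaced by a sequence $a'$ of the same length with
\[
a_1>a_1'>a_2>\dots>a_p>a_p',\qquad a_i'\in a_i+\tfrac12+\Z.
\]
In each of the last $p$ steps, $a$ is replaced by some $a'\prec a$. Writing $|t|$ for the sum of the entries of $t$, define the weight of a full pattern by
\[
\wt=\sum_{i=1}^n\big(|t^{i-1}|-|t^i|\big)\,\epsilon_{n+1-i}.
\]
Draw the strands as before, with a wall at $-\infty$.

\begin{Thm}\label{thm:char}
We have $\ch L(\lambda)=\sum e^{\wt}$, summed over the full patterns with top row $\lambda+\rho$ in which the left end of every arc is white.
\end{Thm}

\begin{proof}
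Put $A_a(x)=\det(x_i^{a_j})$ and $\Pi(x,z)=\prod_i\big((x_i/z)^{1/2}-(z/x_i)^{1/2}\big)$. The branching rule and Pieri's rule say that
\[
\frac{A_b(y,z)}{\Pi(y,z)}=\sum_{b'\prec b}A_{b'}(y)z^{|b|-|b'|},\qquad
\frac{A_a(x)}{\Pi(x,z)}=\sum_{a'}A_{a'}(x)z^{|a|-|a'|},
\]
with $a'$ of the same length as $a$, as above. For $\mu+\rho=(a\,|\,b)$, the character of $N(\mu)$ is $A_aA_b$ divided by the Weyl denominator. Removing the variables one at a time shows that it is the sum of $e^{\wt}$ over all full patterns with top row $\mu+\rho$.

Fix a frame $U$ with $c$ closed strands. The proof of Lemma \ref{lem:colour} applies, with one more condition: the colour in excess at the wall must be white in the first $q$ steps and black in the last $p$. This fixes the colouring of every strand that meets the wall. A top ball joined to the wall takes the colour prescribed there. By planarity these balls read black, \dots, black, white, \dots, white from left to right.

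Let $\lambda_U$ be the weight with these colours in which all arcs are white-black. Its pairs are the twins and the arcs. By Lemma \ref{lem:known}(ii), $U$ carries $2^cf_{\lambda_U}(\mu)$ full patterns with top row $\mu+\rho$. Hence
\[
\ch N(\mu)=\sum_\lambda\,[N(\mu):L(\lambda)]\sum_{U:\ \lambda_U=\lambda}2^{c}e^{\wt U}.
\]
The decomposition matrix is invertible, so the inner sum is $\ch L(\lambda)$.
\end{proof}

\subsection{Unitary highest weight $Mp(2n,\R)$-modules}
The irreducible representations $E_\sigma$ of $O(\kappa)$ are labelled by the partitions $\sigma$ with at most $\kappa$ boxes in the first two columns. Let $\sigma$ have at most $n$ rows. Its theta lift is the unitary highest weight module
\[
L_\sigma=\big(\C[M_{\kappa,n}]\otimes E_\sigma\big)^{O(\kappa)},
\]
on which $\C[\mf p^+]$ acts through the map $T\mapsto T^{t}T$ to symmetric matrices. The following statement was conjectured in \cite{EH} for $n<\kappa<2n-1$.

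\begin{Thm}\label{thm:EH}
Let $\kappa>n$. The Bernstein degree of $L_\sigma$ is the number of semistandard tableaux of shape $\sigma$ with entries in $\{1,\dots,n\}$ such that, for every $j$ with $0\le j<n$, the first two columns contain at most $\kappa-n+j$ entries that are $\le j$.
\end{Thm}

\begin{proof}
Over a nondegenerate symmetric matrix, the fibre of $T\mapsto T^tT$ is smooth. By Witt's theorem it is a single orbit $O(\kappa,\C)/O(\kappa-n,\C)$. By reductivity and Frobenius reciprocity, the fibre of $L_\sigma$ at this matrix is $E_\sigma^{O(\kappa-n)}$. So the rank of $L_\sigma$ is the dimension of this space. As $L_\sigma$ is nonzero and torsion free, its rank is its Bernstein degree.

The restriction of $E_\sigma$ to $O(\kappa-1)$ is the sum, each once, of the $E_\tau$ such that $\sigma/\tau$ is a horizontal strip and $\tau$ has at most $\kappa-1$ boxes in its first two columns \cite{Pr}. Apply this rule $n$ times. The invariants are then counted by the chains $\emptyset=\sigma^0\subseteq\dots\subseteq\sigma^n=\sigma$ of horizontal strips in which $\sigma^j$ has at most $\kappa-n+j$ boxes in its first two columns. Filling $\sigma^j/\sigma^{j-1}$ with $j$ gives the tableaux of the statement.
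\end{proof}

\end{document}
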